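\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Simulation of hitting times for diffusion processes\\ at a cost independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the simulation of the time and the place at which a diffusion first enters a closed set. The classical fast methods, the walks on spheres and on moving spheres, rest on explicit exit distributions and on the distance to the boundary, and they slow down as the dimension grows. We show that neither ingredient is needed. A single algorithm, which only samples the process at fixed times and tests whether a point belongs to the target, locates the hitting time within $\eps$, with probability $1-\eps$, in $O(|\log\eps|^2)$ steps and $O(|\log\eps|^3)$ operations. The constants depend only on a gradient bound for the semigroup and on a thickness constant of the target. Both exponents are optimal among algorithms of this kind. For the Brownian exit from an arbitrary convex domain of $\RR^d$, $O(|\log\eps|^2)$ membership tests and Gaussian vectors suffice, with an absolute constant. The walk on spheres needs of the order of $d|\log\eps|$ distance computations even in a half-space.
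\end{abstract}

\section{Introduction}

Our purpose is to simulate the first time a diffusion enters a given set, and its position at that time, without a fine time grid and without an explicit formula. These random variables describe the activation of a barrier option or the firing of a neuron. They also represent the solutions of Dirichlet problems, for which Monte Carlo methods are most needed in high dimension.

Two families of methods are available. The first one observes the process, or its Euler scheme, on a grid. It applies to general diffusions, but a mesh $\Delta$ produces an error of order $\sqrt\Delta$ \cite{BGG}. Boundary corrections \cite{GM}, adaptive grids \cite{DMSST} and multilevel averaging \cite{GB} reduce the work, yet one sample of accuracy $\eps$ still costs a power of $1/\eps$.

The second family jumps to the boundary of a simple domain which avoids the target. It contains the walk on spheres \cite{Muller,Motoo,BB} and the walk on moving spheres of Deaconu and Herrmann \cite{DH1,DHM}. The latter was extended to Bessel processes of non integer dimension in \cite{DH2}, which is our starting point, and to Ornstein--Uhlenbeck processes in \cite{HM}. In good domains these walks take $O(|\log\eps|)$ steps. However, each of them requires an exit law in closed form, hence a new construction for each process, as well as the distance to the boundary. They also suffer from the dimension. In a half-space of $\RR^d$, the logarithm of the distance along the walk on spheres is a random walk with mean increment of order $-1/d$, so the number of steps is of order $d|\log\eps|$. See \cite{GH,KK} for this walk in high dimension, and \cite{BR,HZ} for exact rejection methods in dimension one.

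Sampling at a \emph{fixed} time is much better understood. It is elementary for Gaussian and Bessel processes, and Blanchet, Jin and Liu \cite{BJL} have recently obtained exact samplers of finite mean cost for multivariate diffusions with variable coefficients. We ask whether a hitting time is essentially harder to simulate than a position at a fixed time. Under two hypotheses, in which the dimension does not appear, the answer is no.
\begin{itemize}
\item One algorithm, the same for all processes and targets, reaches accuracy $\eps$ in $O(|\log\eps|^2)$ steps, with $O(|\log\eps|^3)$ fixed time samples and membership tests (Theorem \ref{thm:main}). It covers Bessel processes with curved boundaries, a hypoelliptic process in convex domains, and uniformly elliptic diffusions in Lipschitz domains.
\item The exponents $2$ and $3$ cannot be lowered (Theorem \ref{thm:lower}).
\item For the Brownian motion in any convex domain, known only through membership tests, the total number of operations is $O(|\log\eps|^2)$ with an absolute constant (Theorem \ref{thm:convex}). With a bounded drift, the number of evaluations of the drift is again polylogarithmic and independent of the dimension (Corollary \ref{cor:drift}).
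\item Expectations of regular functions can be estimated without bias, at bounded variance and bounded mean cost (Corollary \ref{cor:unbiased}).
\end{itemize}
To our knowledge, no earlier method for general convex domains was both polylogarithmic in $1/\eps$ and sublinear in $d$ in its number of queries, even when the distance is available.

The idea is to replace the distance by a time: the horizon $h$ at which the process has a fair chance of lying in the target. A few trial samples measure this time. A martingale argument then shows that the path avoids the target during a time of order $h/|\log\eps|$, although it may travel far outside the largest inscribed ball. Shortening the steps near the boundary is a familiar device \cite{DMSST}, and a cost $|\log\eps|^2$ was obtained by Grill, Valko and Munos \cite{GVM} for the maximum of a one-dimensional Brownian motion. What is new is the rule which selects the step, and its uniformity. The output is approximate, not exact. The lower bounds concern methods which observe one path at chosen times, so they do not conflict with the $O(|\log\eps|)$ steps of \cite{DH2}, where exit times are drawn directly.

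Sections 2, 3 and 4 present the framework and the two hypotheses, and check them on examples. Section 5 contains the estimates on which the method rests. The algorithm and its convergence are the subject of Section 6. Section 7 studies the cost with respect to the accuracy and to the dimension.

\section{Research topic - hitting times of diffusions}

Let $(X_t)_{t\ge0}$ be a Markov process with continuous paths in a Polish space $E$, with laws $\PP_x$ and Borel transition kernels $P_t$. For a closed set $A\subset E$ we put
\[
\tau=\inf\{t\ge0:\ X_t\in A\},\qquad q_h(x)=\PP_x(X_h\in A).
\]
Moving boundaries are included by taking time as a coordinate. Two \emph{operations} are allowed: to draw a point of law $P_h(x,\cdot)$ for given $x$ and $h>0$, and to test whether a point belongs to $A$. Given $X_0=x_0\notin A$, a horizon $T>0$ and $\eps\in(0,1/2]$, we look for a pair $(\Theta,X_\Theta)$ such that
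\begin{equation}\label{eq:goal}
\PP\big(|\Theta-\tau\wedge T|>\eps T\big)\le\eps .
\end{equation}
Throughout, $B$ is a standard Brownian motion and $G$ a standard Gaussian variable or vector. We keep four examples in mind.
\begin{itemize}
\item[(E1)] $\dd X_t=b(X_t)\dd t+\dd B_t$ in $\RR^d$, where $b$ is H\"older continuous and $\|b\|=\sup_x|b(x)|<\infty$ (Euclidean norm). The target is the complement of an open convex set $D$.
\item[(E2)] The Bessel process of real dimension $\delta\ge1$, with $A=\{(t,x):x\ge\psi(t)\}$. The boundary $\psi$ is continuous and, for some $\kappa\ge0$, $\psi(t+h)\le\psi(t)+\kappa\sqrt h$ for all $t,h\ge0$.
\item[(E3)] The Kolmogorov process $\dd Z_t=V_t\dd t$, $\dd V_t=\dd B_t$ in $\RR^{2d}$, with $A=\{(z,v):z\notin D\}$ and $D$ open and convex.
\item[(E4)] $\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd B_t$ in $\RR^d$, with bounded H\"older coefficients and $\sigma\sigma^*$ uniformly elliptic. The set $A$ fills a fixed fraction of the volume of every ball centered on $\partial A$ with radius at most $\sqrt T$. The complement of a bounded Lipschitz domain is of this type.
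\end{itemize}
For (E1) and (E4) we use the following classical facts \cite{Friedman,MPZ}. If $f$ is Borel with values in $[0,1]$, then $P_tf(x)$ is a $C^{1,2}$ solution of the Kolmogorov equation for $t>0$. Moreover, there is a constant $C_0$, depending on $d$, $T$ and the coefficients, such that $P_tf$ and the transition density satisfy
\begin{equation}\label{eq:classical}
|\nabla P_tf|\le C_0t^{-1/2},\qquad p_t(x,y)\ge C_0^{-1}t^{-d/2}\quad\text{for } |x-y|^2\le t\le T.
\end{equation}

\section{Smoothing property}

By the Markov property, $q_{h-t}(X_t)$ is a martingale on $[0,h)$. The first hypothesis limits its speed.

\medskip\noindent
\textbf{(H1)} \emph{There is $\Lambda\ge1$ such that, for all $x\in E$ and $h\in(0,T]$, the martingale $M_t=q_{h-t}(X_t)$ is $\PP_x$-a.s. continuous on $[0,h)$ and satisfies $\dd\langle M\rangle_t\le\Lambda\,\dd t/(h-t)$.}

\medskip\noindent
In particular,
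\begin{equation}\label{eq:bracket}
\langle M\rangle_t\le2\Lambda t/h\qquad\text{for } t\le h/2 .
\end{equation}
By It\^o's formula, (H1) follows from the bound $|\sigma^*\nabla P_tf|^2\le\Lambda/t$ for $0\le f\le1$ and $t\le T$, which does not involve the target. Such bounds are typically free of the dimension, as in the reverse Poincar\'e inequality \cite[Section 4.7]{BGL}.

\begin{proposition}\label{prop:H1}
In {\rm(E1)}, hypothesis {\rm(H1)} holds with $\Lambda=4$ if $40\|b\|^2T\le1$, and with $\Lambda=1$ if $b=0$. It holds with $\Lambda=1$ in {\rm(E2)} and {\rm(E3)}, and with some $\Lambda$ in {\rm(E4)}.
\end{proposition}

\begin{proof}
Let $0\le f\le1$. Case (E4) is contained in \eqref{eq:classical}.

(E1) The heat semigroup $Q_t$ satisfies
\begin{equation}\label{eq:heat}
\nabla Q_tg(x)=t^{-1}\EE[g(x+B_t)B_t].
\end{equation}
Taking the scalar product with a unit vector gives $|\nabla Q_tg|\le t^{-1/2}\sup|g|$. This settles the case $b=0$. In general we differentiate Duhamel's formula
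\begin{equation}\label{eq:duhamel}
P_tf=Q_tf+\int_0^tQ_{t-s}(b\cdot\nabla P_sf)\,\dd s .
\end{equation}
The number $\Gamma=\sup_{t\le T,\,x}\sqrt t\,|\nabla P_tf(x)|$ is finite by \eqref{eq:classical}, and we get $\Gamma\le1+\pi\|b\|\sqrt T\,\Gamma\le1+\Gamma/2$. Hence $\Gamma\le2$.

(E2) Starting from $x$, the variable $X_t^2/(2t)$ has a Gamma law of parameter $\delta/2+N$, where $N$ is Poisson with mean $\mu=x^2/(2t)$ \cite[Chapter XI]{RY}. Thus $P_tf(x)=\EE[a_N(t)]$ with $a_k(t)\in[0,1]$. This is a smooth function of $(t,x^2)\in(0,\infty)\times[0,\infty)$, and
\[
|\partial_xP_tf|=\frac xt\,\Big|\EE\Big[\big(a_N(t)-\tfrac12\big)\frac{N-\mu}{\mu}\Big]\Big|\le\frac{x}{2t\sqrt\mu}=\frac1{\sqrt{2t}}.
\]
It\^o's formula for the squared process gives $\dd\langle M\rangle_t=(\partial_xP_{h-t}f)^2(X_t)\dd t$.

(E3) The pair $(Z_t,V_t)$ is Gaussian with mean $(z+tv,v)$. Each coordinate has covariance $\Sigma=\left(\begin{smallmatrix}t^3/3&t^2/2\\t^2/2&t\end{smallmatrix}\right)$. The derivative of the log-density in a unit direction of $v$ is therefore centered, with variance $(t,1)\Sigma^{-1}(t,1)^*=4/t$. Since $|f-\frac12|\le\frac12$, the Cauchy--Schwarz inequality gives $|\nabla_vP_tf|^2\le1/t$.
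\end{proof}

\section{Thickness of the target}

Membership tests cannot detect a set in which the process spends no time. The second hypothesis excludes such sets.

\medskip\noindent
\textbf{(H2)} \emph{There is $c\in(0,1/2]$ such that, for all $x\notin A$, $\PP_x$-a.s. on $\{\tau<\infty\}$, we have $q_h(X_\tau)\ge c$ for all $h\in(0,T]$.}

\begin{proposition}\label{prop:H2}
In {\rm(E1)}, hypothesis {\rm(H2)} holds with $c=2/5$ if $40\|b\|^2T\le1$, and with $c=1/2$ if $b=0$. It holds with $c=\PP(G\ge\kappa)$ in {\rm(E2)}, with $c=1/2$ in {\rm(E3)}, and with some $c$ in {\rm(E4)}.
\end{proposition}

\begin{proof}
At a boundary point $z$ of a convex set $D$, choose a unit vector $\nu$ such that $\{y:(y-z)\cdot\nu\ge0\}$ does not meet $D$. In (E1), starting from $z$, we have $(X_h-z)\cdot\nu\ge B_h\cdot\nu-\|b\|h$. Hence $q_h(z)\ge\PP(G\ge\|b\|\sqrt T)$. In (E3) the position reaches $z=Z_\tau$ from inside $D$, so $V_\tau\cdot\nu\ge0$. From such a state, $(Z_h-z)\cdot\nu$ is Gaussian with non-negative mean. In (E2) the process is the sum of a Brownian motion and a non-decreasing process. In (E4) we integrate the lower bound in \eqref{eq:classical} over $\{y\in A:|y-X_\tau|^2\le h\}$.
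\end{proof}

In the first three examples, $c$ and $\Lambda$ depend neither on $d$ nor on $\delta$.

\section{Notations and preliminary results}

In this section and the next we assume (H1) and (H2). We set
\[
K=\frac{64\Lambda}{c^3},\qquad\alpha=\frac{c^2}{192\Lambda}.
\]
Recall that a continuous martingale whose bracket is at most $v$ satisfies
\begin{equation}\label{eq:exp}
\PP\Big(\sup_t\,(M_t-M_0)\ge a\Big)\le e^{-a^2/(2v)},\qquad a>0 .
\end{equation}
The first result turns a rough bound at one fixed time into an exponential bound on a whole time interval.

\begin{proposition}\label{prop:safe}
Let $x\notin A$, $h\le T$ and $m\ge2$. If $q_h(x)\le c/2$, then
\[
\PP_x(\tau\le h/m)\le\exp\Big(-\frac{c^2m}{16\Lambda}\Big).
\]
\end{proposition}

\begin{proof}
The martingale $M_t=q_{h-t}(X_t)$ starts from a value at most $c/2$. By (H2), $M_\tau\ge c$ on $\{\tau\le h/m\}$. By \eqref{eq:bracket} we can apply \eqref{eq:exp} on $[0,h/m]$ with $a=c/2$ and $v=2\Lambda/m$.
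\end{proof}

The second result goes in the opposite direction.

\begin{proposition}\label{prop:close}
Let $x\notin A$ and $h,u\in(0,T]$. If $q_h(x)\ge c/8$, then
\[
\PP_x(\tau>u)\le2\,(Kh/u)^\alpha .
\]
\end{proposition}

\begin{proof}
We may assume that $u>Kh$.

\medskip\noindent\textbf{Step 1. The target remains visible at larger times.}\\
Let $2h\le t\le T$ and $M_s=q_{t-s}(X_s)$. Suppose that $q_t(x)\le c/2$. Since $\PP_x(\tau\le h)\ge c/8$, hypothesis (H2) and \eqref{eq:bracket} give
\[
\frac c8\Big(\frac c2\Big)^2\le\EE_x\big[(M_{\tau\wedge h}-M_0)^2\big]\le\frac{2\Lambda h}{t},
\]
that is $t\le Kh$. Therefore $q_t(x)>c/2$ for all $t\in(Kh,T]$.

\medskip\noindent\textbf{Step 2. Concentration of the number of visits.}\\
Put $t_i=2^{-i}u$ and $n=\lceil\log_2(u/(Kh))\rceil$, so that $t_i>Kh$ for $0\le i<n$. By Step 1, the sum $S=\sum_{i<n}\ind{A}(X_{t_i})$ has mean at least $cn/2$. It vanishes on $\{\tau>u\}$. Let $M^i$ be the martingale $q_{t_i-s}(X_s)$ stopped at time $t_{i+1}=t_i/2$. Then $S-\EE_xS=S_1+S_2$, where
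\[
S_1=\sum_{i<n}\big(\ind{A}(X_{t_i})-M^i_{t_{i+1}}\big),\qquad S_2=\sum_{i<n}\big(M^i_{t_{i+1}}-M^i_0\big).
\]
Read in the order of increasing times, the terms of $S_1$ are martingale differences. Given the past, each lies in an interval of length one. The Azuma--Hoeffding inequality gives $\PP_x(S_1\le-cn/4)\le e^{-c^2n/8}$.

For $i\le j$, the Kunita--Watanabe inequality and \eqref{eq:bracket} give
\[
|\langle M^i,M^j\rangle_\infty|\le\big(\langle M^i\rangle_{t_j/2}\,\langle M^j\rangle_{t_j/2}\big)^{1/2}\le\Lambda\,2^{-(j-i)/2}.
\]
Summing over all pairs, we see that the bracket of $\sum_iM^i$ is at most $6\Lambda n$. By \eqref{eq:exp}, $\PP_x(S_2\le-cn/4)\le e^{-\alpha n}$. Hence $\PP_x(S=0)\le2e^{-\alpha n}$. We conclude since $n\ge\log(u/(Kh))$.
\end{proof}

\section{Algorithm for the hitting time and position}

At each step the walk draws a few trial points, called probes. They serve only to decide whether it may move, and are then discarded.

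\medskip\noindent
\textbf{Some notations:} Let $J$ be the smallest integer such that
\begin{equation}\label{eq:J}
2\,(K2^{-J}/\eps)^\alpha\le\eps/2,
\end{equation}
and put $h_j=2^{-j}T$ for $0\le j\le J$. Let $m\ge2$ be the smallest integer such that
\begin{equation}\label{eq:m}
2mN_*^2\,\eta\le\eps/2,\qquad\text{where } N_*=16m2^J\text{ and }\eta=\exp\Big(-\frac{c^2m}{32\Lambda}\Big).
\end{equation}
Both $J$ and $m$ are at most $C|\log\eps|$. In this section $C$ denotes constants which depend only on $c$ and $\Lambda$.

\medskip\hrule\medskip\noindent
\textbf{Algorithm (PW), probing walk.}\\
\textbf{Initialization:} time $\Theta=0$, position $Y=x_0$, level $j=0$.\\
\textbf{Step $n$ ($n\ge1$):}
\begin{itemize}
\item[($n$.1)] Draw $m$ independent probes of law $P_{h_j}(Y,\cdot)$ and count those which belong to $A$.
\item[($n$.2)] \emph{Refusal.} If the count exceeds $cm/4$, keep $\Theta$ and $Y$. Stop if $j=J$. Otherwise replace $j$ by $j+1$.
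\item[($n$.3)] \emph{Move.} If the count is at most $cm/4$, put $s=\min(h_j/m,T-\Theta)$. Replace $Y$ by a new sample of law $P_s(Y,\cdot)$, $\Theta$ by $\Theta+s$, and $j$ by $\max(j-1,0)$. Stop if $\Theta=T$.
\end{itemize}
\textbf{Outcome:} the final pair $(\Theta,Y)$ and the number of steps $N^\eps$.
\medskip\hrule

\subsection*{Realization of the algorithm}

A step uses at most $2m+1$ operations. In (E2) a sample requires one Poisson and one Gamma variable, whatever the fractional part of $\delta$. In (E3), and for the Brownian motion, it is a Gaussian vector. Drifts are treated in Section \ref{sec:rv}. In (E4) a fixed time sampler must be supplied; see \cite{BJL}.

For the analysis we build the walk on a path of $X$. The moves read the values of this path, and the probes are generated from an independent sequence of uniform variables. Given that sequence, the starting time of each step is a stopping time of $X$ with finitely many values. Thus, given the history at the start of a step, the future of the path has law $\PP_Y$ and is independent of the probes of that step.

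\begin{thm}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. Let $x_0\notin A$ and $\eps\in(0,1/2]$. The outcome of {\rm(PW)} satisfies $Y=X_\Theta$ and, with probability at least $1-\eps$,
\begin{equation}\label{eq:main}
\Theta<\tau\qquad\text{and}\qquad\big(\,\Theta=T\ \text{ or }\ \tau\le\Theta+\eps T\,\big).
\end{equation}
In particular \eqref{eq:goal} holds. Moreover
\[
\EE[N^\eps]\le C|\log\eps|^2,
\]
and the mean number of operations is at most $C|\log\eps|^3$. The constant $C$ depends only on $c$ and $\Lambda$.
\end{thm}

\begin{proof}
\textbf{Step 1. A deterministic bound.}\\
After a refusal at level $j$, the walk can return to level $j$ only through a move at level $j+1$. So a move of level $j$ or $j+1$ takes place between the starts of two consecutive steps of level $j$. Their starting times are therefore at least $h_j/(2m)$ apart. There are at most $2m2^j$ steps of level $j$, and $N^\eps\le N_*$.

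\medskip\noindent\textbf{Step 2. Errors are rare.}\\
Consider a step of level $j$ which starts strictly before $\tau$, and write $q=q_{h_j}(Y)$. We call it an \emph{error} in each of the following cases:
\begin{enumerate}
\item $q>c/2$ and the walk moves;
\item $q<c/8$ and the walk refuses;
\item $q\le c/2$, the walk moves, and the path meets $A$ during the move.
\end{enumerate}
By Hoeffding's inequality, the first two cases have conditional probabilities at most $e^{-c^2m/8}$ and $e^{-c^2m/32}$. By Proposition \ref{prop:safe}, the third has conditional probability at most $\eta$. At most two cases are compatible with a given $q$. Let $\Omega_0$ be the event that no error occurs. By \eqref{eq:m},
\begin{equation}\label{eq:error}
\PP(\Omega_0^c)\le2\eta N_*\le\frac{\eps}{2N_*}.
\end{equation}
Call a step of level $j$ \emph{close} if it starts strictly before $\tau$ and $q_{h_j}(Y)\ge c/8$. On $\Omega_0$, induction shows that the current time always stays strictly below $\tau$, and that every refusal is close.

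\medskip\noindent\textbf{Step 3. The number of steps.}\\
Fix $j$ and let $R_j$ be the number of refusals at level $j$. We group the close steps of level $j$ into epochs. The first such step, starting at time $\sigma$, opens the epoch $[\sigma,\sigma+h_j)$. The first one starting at or after $\sigma+h_j$ opens the next epoch, and so on.

When an epoch opens, the event $X_{\sigma+h_j}\in A$ has conditional probability at least $c/8$. On this event $\tau\le\sigma+h_j$, and no further epoch can open. The mean number of epochs is thus at most $8/c$. By Step 1, an epoch contains at most $2m$ steps of level $j$. Hence
\[
\EE[R_j\ind{\Omega_0}]\le16m/c .
\]
The level starts from $0$ and changes by at most one unit. So the number of moves at level $j\ge1$ is at most $R_{j-1}$. There are at most $m$ moves at level $0$. Together with \eqref{eq:error}, this shows that the number $N_j$ of steps of level $j$ satisfies
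\begin{equation}\label{eq:level}
\EE[N_j]\le32m/c+1 .
\end{equation}
Summing over $0\le j\le J$ gives both bounds on the cost.

\medskip\noindent\textbf{Step 4. The final time is close to $\tau$.}\\
On $\Omega_0$, either $\Theta=T$, or the walk ends with a close refusal at level $J$. The event that it ends in this way at step $n$ depends only on the history and on the probes of that step. Given this event, Proposition \ref{prop:close} and \eqref{eq:J} show that $\tau>\Theta+\eps T$ with probability at most $\eps/2$. These events are disjoint as $n$ varies. Adding \eqref{eq:error}, we obtain \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:long}
If the hypotheses hold only for the horizon $T/n$, we run the walk on $n$ consecutive intervals, each with accuracy $\eps/n$. We stop as soon as a run ends before its horizon or inside $A$. Then \eqref{eq:main} still holds with probability at least $1-\eps$, at a mean cost of at most $Cn\log^3(n/\eps)$ operations.
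\end{rem}

\section{Complexity results}

\subsection{Number of steps versus $\eps$}

We consider two classes of randomized algorithms. A \emph{sampling scheme} knows the law of $X$ and the target. It observes the path at finitely many times of $[0,T]$, chosen adaptively and in any order, and returns $\Theta$. Only these observations are counted.

A \emph{blind scheme} has three operations. It may request the point $X_t$ of the path, for $t\in[0,T]$. It may request an independent sample of law $P_h(y,\cdot)$, where $y$ is a point already obtained. It may test whether such a point lies in $A$. Its decisions depend only on the answers to the tests and on its own randomness.

The walk (PW) belongs to both classes.

\begin{thm}\label{thm:lower}
There are absolute constants $a,\eps_0>0$ such that the following holds for $T=1$ and $\eps\le\eps_0$.
\begin{enumerate}
\item Let $X$ be the one-dimensional Brownian motion from $0$ and $A=[1,\infty)$. A sampling scheme which satisfies \eqref{eq:goal} makes on average at least $a|\log\eps|^2$ observations.
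\item Let $X$ be the planar Brownian motion from $0$. The targets
\[
A_\omega=\{(x,y):\ x\ge1,\ \cos(\omega y)\ge0\},\qquad\omega=1,2,\dots,
\]
satisfy {\rm(H1)} and {\rm(H2)} with $\Lambda=1$ and $c=1/4$. If a blind scheme satisfies \eqref{eq:goal} for all of them, then for one of them it makes on average at least $a|\log\eps|^3$ operations.
\end{enumerate}
\end{thm}

\begin{proof}
For $A_\omega$, (H1) follows from \eqref{eq:heat}. If $\cos(\omega y)\ge0$, reflection at the first zero of the cosine shows that $\cos(\omega(y+B_h))\ge0$ with probability at least $1/2$. This gives (H2).

We treat both statements together. Let $B$ be the first coordinate of the path, let $\tau$ be its hitting time of $1$, and put $\ell=|\log\eps|$. We may assume that $\Theta\in[0,1]$.

\medskip\noindent\textbf{Step 1. Reduction.}\\
Let $N$ be $100$ times the mean cost; in case 2, take the supremum over $\omega$, which we may assume finite. Abort the scheme if its cost is about to exceed $N$.

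In case 2 we then let $\omega\to\infty$. Fix the randomness of the scheme. There are finitely many sequences of answers, and each determines a finite tree of requested points. The second coordinates of the distinct points of this tree, other than $X_0$, have a joint density and are independent of the first coordinates. By the Riemann--Lebesgue lemma, their products with $\omega$ become independent and uniform modulo $2\pi$.

The joint law of $B$ and of the run therefore converges in total variation to that of the following model. A tested point gives the answer ``no'' if its first coordinate is below $1$. Otherwise the answer is decided by a fair coin attached to the point. Moreover, the hitting time of $A_\omega$ tends a.s. to $\tau$. Indeed, arbitrarily soon after $\tau$ there are intervals on which $B>1$, and the second coordinate is not constant on them.

In case 1, and in this limit model for case 2, we thus have
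\begin{equation}\label{eq:reduced}
\PP(\text{abort})\le0.01,\qquad\PP\big(\text{no abort},\ |\Theta-\tau\wedge1|>2\eps\big)\le\eps .
\end{equation}

\medskip\noindent\textbf{Step 2. A poorly observed window.}\\
Put $n=\lfloor\ell/2\rfloor$, $k=\lfloor\ell/360000\rfloor$, and $h_j=2^{-j}$ for $3\le j\le n+2$. For small $\eps$, all these $h_j$ exceed $2\eps$. A \emph{window} of scale $j$ is an interval $I=[ih_j/k,(i+1)h_j/k]\subset[0,1]$ with $i$ an integer. There are at most $8k\eps^{-1/2}$ windows. Let $\varphi_I$ be the tent function with support $I$ and height $30\sqrt{h_j}$. Then
\[
\int(\varphi_I')^2\,\dd t=3600k\le\ell/100,\qquad\PP\Big(\int\varphi_I'\,\dd B>\ell/5\Big)\le\eps^2 .
\]
In case 1, the \emph{load} of $I$ is the number of observation times interior to $I$, and we put $\lambda=0$. In case 2, each point descends from a unique point $X_t$ of the path, possibly itself. The load is the number of tested points for which this $t$ is interior to $I$, and we put $\lambda=\ell/2$.

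If there is no abort and $\Theta\ge1/4$, we draw $j$ uniformly and select the first window $I^*$ of smallest load among those of scale $j$ inside $[\Theta-2h_j,\Theta-h_j]$. There are at least $k-1$ candidates for each $j$, and all candidates have disjoint interiors. Given the run, the mean load of $I^*$ is therefore at most $N/(n(k-1))$.

Let $\mathcal G$ be the event that $I^*$ is defined, has load at most $\lambda$, and satisfies
\[
\max_{I^*}\,(B+\varphi_{I^*})\ge1,\qquad\int\varphi_{I^*}'\,\dd B\le\ell/5 .
\]
We have $\PP(1/2\le\tau<1)>0.15$. On this event, if there is no abort and $|\Theta-\tau|\le2\eps$, then $I^*$ is defined and lies in $[\tau-3h_j,\tau]$. By Williams' theorem \cite[Chapter VII, \S4]{RY}, $1-B_{\tau-t}$ is a three-dimensional Bessel process from $0$, run until its last passage at $1$. By Doob's inequality, it exceeds $30\sqrt{h_j}$ before time $3h_j$ with probability at most $0.01$. Since the load is an integer, Markov's inequality now gives
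\begin{equation}\label{eq:G}
\PP(\mathcal G)\ge0.13-\eps-8k\eps^{3/2}-\frac{N}{n(k-1)\max(\lambda,1)} .
\end{equation}

\medskip\noindent\textbf{Step 3. Hiding a passage in the window.}\\
For a window $I$ and a continuous path $w$, let $\pi_I(w)$ be the probability, when $B=w$, that $I^*=I$ with load at most $\lambda$. We claim that
\[
\pi_I(w+\varphi_I)\ge2^{-\lambda}\pi_I(w).
\]
In case 1, a run with no observation inside $I$ is the same for both paths. In case 2, fix $j$, the randomness of the scheme, and the Gaussian increments used off the path. A sequence of answers then determines the run and the loads. Its probability is a product over the distinct tested points. The factor is $1/2$ if the first coordinate is at least $1$; otherwise it is $1$ for ``no'' and $0$ for ``yes''. Adding $\varphi_I$ raises the points counted in the load of $I$ and leaves the others unchanged. Each affected factor is at worst halved, which proves the claim.

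The Cameron--Martin formula now yields
\begin{align*}
\PP\big(I^*=I,\ \max_IB\ge1\big)
&\ge\EE\Big[\pi_I(B+\varphi_I)\,\ind{\{\max_I(B+\varphi_I)\ge1\}}\,e^{-\int\varphi_I'\dd B-\frac12\int(\varphi_I')^2\dd t}\Big]\\
&\ge2^{-\lambda}e^{-\ell/5-\ell/200}\,\PP(\mathcal G,\ I^*=I)\ \ge\ \eps^{0.6}\,\PP(\mathcal G,\ I^*=I).
\end{align*}
The events on the left are disjoint, and each implies $\tau<\Theta-2\eps$ without abort. Summing over $I$ and using \eqref{eq:reduced}, we get $\PP(\mathcal G)\le\eps^{0.4}$. For small $\eps$, comparison with \eqref{eq:G} gives $N\ge0.1\,n(k-1)\max(\lambda,1)$. This is of order $\ell^2$ in case 1 and $\ell^3$ in case 2.
\end{proof}

\subsection{Number of steps versus the dimension}

Let $X$ be the Brownian motion in $\RR^d$, and let $A$ be the complement of an open convex set $D$. Theorem \ref{thm:main} applies with $c=1/2$ and $\Lambda=1$, so its constant is absolute. We can save one logarithm by forming linear combinations of points, which a blind scheme cannot do. The point $y+\frac12\sqrt h\,G$ is the midpoint of $2y-w$ and $w+\sqrt h\,G$. Hence
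\begin{equation}\label{eq:convex}
2y-w\in D\quad\Longrightarrow\quad q_{h/4}(y)\le q_h(w).
\end{equation}
One membership test thus carries to $y$ what the probes have shown at $w$.

\medskip\hrule\medskip\noindent
\textbf{Algorithm (CW), convex domains.} Proceed as in (PW), replacing the move ($n$.3) by the following \emph{run}. Put $w=Y$. Make at most $m$ successive Brownian moves of duration $h_j/(4m)$, truncated at time $T$, where the algorithm stops. After each move, test whether $2Y-w\in D$, and interrupt the run if it is not. At the end of the run, replace $j$ by $\max(j-1,0)$.
\medskip\hrule

\begin{thm}\label{thm:convex}
Let $d\ge1$, let $D\subset\RR^d$ be open and convex, and let $x_0\in D$, $T>0$, $\eps\in(0,1/2]$. The outcome of {\rm(CW)} satisfies \eqref{eq:main} with probability at least $1-\eps$. The mean number of Gaussian vectors and membership tests is at most $C|\log\eps|^2$, where $C$ is an absolute constant.

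If $D$ lies in a ball of radius $R$, then at a cost of the same order we obtain $(\Theta,X_\Theta)$ such that, with probability at least $1-3\eps$,
\[
0\le\tau-\Theta\le\eps R^2/d\qquad\text{and}\qquad|X_\tau-X_\Theta|\le\eps R .
\]
\end{thm}

By Theorem \ref{thm:lower}, applied to a half-space, the order $|\log\eps|^2$ is optimal among sampling schemes in every dimension.

\begin{proof}
We follow the proof of Theorem \ref{thm:main}, with runs in place of moves.

\medskip\noindent\textbf{Step 1. Accuracy.}\\
The starting times of the steps of level $j$ are now at least $h_j/(8m)$ apart, so again $N^\eps\le N_*$. Call a run of level $j$ \emph{sound} if it starts strictly before $\tau$ and $q_{h_j}(w)\le1/4$. By \eqref{eq:convex}, each move of a sound run starts from a point where $q_{h_j/4}\le1/4$. By Proposition \ref{prop:safe}, the path leaves $D$ during a sound run with conditional probability at most $m\eta$. Hence $\PP(\Omega_0^c)\le2m\eta N_*\le\eps/(2N_*)$. On $\Omega_0$, all runs are sound and all refusals are close. The proof of \eqref{eq:main} ends as before.

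\medskip\noindent\textbf{Step 2. Cost.}\\
During a run of level $j$, the process $2X_t-w$ is a Brownian motion from $w$, with time accelerated by a factor $4$. By (H2) and the strong Markov property, $\PP_w(\tau\le h_j)\le2q_{h_j}(w)$. A sound run is therefore uninterrupted with conditional probability at least $1/2$. In that case it lasts $h_j/4$ or ends the algorithm.

An epoch of level $j$ is over after $8$ uninterrupted runs of level $j$ or $j+1$. So the conditional mean number of sound runs of these two levels started in the epoch is at most $16$. On $\Omega_0$, such a run separates the starts of any two steps of level $j$. The mean number of epochs is at most $8/c=16$, and thus $\EE[R_j\ind{\Omega_0}]\le16\cdot17$. In the same way, the mean number of sound runs of level $0$ is at most $8$. It follows that $\EE[N^\eps]\le C(J+1)$. Each step uses at most $4m$ operations.

\medskip\noindent\textbf{Step 3. Bounded domains.}\\
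We have $\EE[\tau]\le R^2/d$. Take $T=R^2/(d\eps)$, so that $\PP(\tau>T)\le\eps$, and run (CW) with accuracy $\eps^4$. With probability at least $1-2\eps$, we get $0\le\tau-\Theta\le u$, where $u=\eps^3R^2/d$. Since $\Theta$ is a stopping time, Doob's inequality gives
\[
\PP\Big(\sup_{s\le u}|X_{\Theta+s}-X_\Theta|>\eps R\Big)\le\frac{du}{\eps^2R^2}=\eps .\qedhere
\]
\end{proof}

\subsection{Number of generated random variables}\label{sec:rv}

In (E1) no exact transition sampler is needed. The approximate one below uses the parametrix weights of \cite{AK,HTT} in a rejection step with a clipped weight, in the spirit of \cite{CCDR}. We claim no novelty for this sampler.

\begin{corollary}\label{cor:drift}
In {\rm(E1)}, let $T>0$, $\eps\in(0,1/2]$ and $n=1+\lfloor40\|b\|^2T\rfloor$. One can generate a pair $(\Theta,Y)$ which, for a suitable coupling with $X$, satisfies $Y=X_\Theta$ and \eqref{eq:main} with probability at least $1-2\eps$. The mean number of Gaussian vectors, uniform variables, evaluations of $b$ and membership tests is at most $Cn\log^3(n/\eps)$, where $C$ is an absolute constant.
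\end{corollary}

\begin{proof}
By Remark \ref{rem:long} we may assume that $40\|b\|^2T\le1$. Then $c=2/5$ and $\Lambda=4$.

\medskip\noindent\textbf{Step 1. Short transitions.}\\
Let $p\ge2$ and $64\|b\|^2hp\le1$, and let $B$ start from $x$. Iterating \eqref{eq:duhamel} with the help of \eqref{eq:heat}, we get, for bounded $f$,
\[
P_hf(x)=\EE f(B_h)+\sum_{k\ge1}\int_{0<t_1<\dots<t_k<h}\EE\Big[f(B_h)\prod_{i=1}^k\xi_i\Big]\prod_{i=1}^k\frac{\dd t_i}{\sqrt{t_{i+1}-t_i}},
\]
where $t_{k+1}=h$ and $\xi_i=b(B_{t_i})\cdot(B_{t_{i+1}}-B_{t_i})/\sqrt{t_{i+1}-t_i}$. Given the past, $\xi_i$ is a centered Gaussian variable with variance at most $\|b\|^2$. The measure on the $k$-th simplex has mass $I_k=(\pi h)^{k/2}/\Gamma(1+k/2)\le(4h)^{k/2}$. Together with the gradient bound of Proposition \ref{prop:H1}, this shows that the remainder of the iteration tends to $0$.

Draw $k\ge1$ with probability $2^{-k}$. Draw the times from the normalized measure, under which their rescaled spacings are Dirichlet with parameters $(1,\frac12,\dots,\frac12)$. Then draw $B$ at these times and at $h$. The weight $W=1+2^kI_k\prod_i\xi_i$ satisfies $\EE[f(B_h)W]=P_hf(x)$ and
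\[
\EE|W-1|^p\le\sum_{k\ge1}2^{-k}\big(4\|b\|\sqrt{hp}\big)^{kp}\le2^{-p}.
\]
Let $\overline W$ be the projection of $W$ onto $[0,2]$, so that $\EE|W-\overline W|\le2^{-p}$. Accept $B_h$ with probability $\overline W/2$, and otherwise start again. The accepted point is within $2^{2-p}$ of $P_h(x,\cdot)$ in total variation. A trial succeeds with probability at least $3/8$ and $\EE[k]=2$, so the mean cost is bounded by an absolute constant.

\medskip\noindent\textbf{Step 2. The whole walk.}\\
A transition requested at level $j$ splits into at most $1+2^{1-j}p$ short ones. Choose $p\le C|\log\eps|$ such that $N_*^2(m+1)(1+2p)2^{2-p}\le\eps$. The resulting walk can then be coupled with (PW) so that they differ with probability at most $\eps/N_*$. This gives the accuracy, and adds at most $1$ to the bound \eqref{eq:level}. The mean cost is at most $C\sum_{j\le J}m^2(1+2^{1-j}p)\le C|\log\eps|^3$.
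\end{proof}

Finally, the randomization of Rhee and Glynn \cite{RG} removes $\eps$ when only an expectation is wanted.

\begin{corollary}\label{cor:unbiased}
Assume {\rm(H1)} and {\rm(H2)}. Let $F:[0,T]\times E\to[-1,1]$ be continuous. Suppose that, for some $L>0$ and $\gamma\in(0,1]$,
\[
\EE\Big[\sup_{|s-t|\le rT}|F(s,X_s)-F(t,X_t)|^2\Big]\le Lr^\gamma,\qquad0<r\le1 .
\]
Then $\EE[F(\tau\wedge T,X_{\tau\wedge T})]$ has an unbiased estimator with variance at most $C(1+L)$ and mean number of operations at most $C$, where $C$ depends only on $c$, $\Lambda$ and $\gamma$.
\end{corollary}

\begin{proof}
Let $F_k=F(\Theta,X_\Theta)$ for the walk of accuracy $2^{-k}$, and let $F_0=0$. All the walks are built on the same path. By Theorem \ref{thm:main}, the mean square distance from $F_k$ to $F(\tau\wedge T,X_{\tau\wedge T})$ is at most $(L+4)2^{-k\gamma}$.

Two walks can be run on one path with forward transitions only: each announces its next time, and we advance the path to the earlier one. Draw an independent index $k\ge1$ with probability $p_k$ proportional to $2^{-k\gamma/2}$, and return $(F_k-F_{k-1})/p_k$. The series of the means telescopes to the required expectation. The second moment is $\sum_k\EE[(F_k-F_{k-1})^2]/p_k\le C(1+L)$, and the mean cost is at most $C\sum_kp_kk^3$.
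\end{proof}

\end{document}
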